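\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}

\title{Expectation Consistent Inference with Convex Penalties: Uniqueness and Global Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized expectation consistency (GEC) approximates a posterior by updating means and precisions together. We show that, for convex penalties, its free energy is jointly convex in the means and the logarithms of the precisions. The fixed point is therefore unique. The argument extends to Gaussian expectation propagation with any number of log-concave factors, and proves a conjecture of Dehaene and Barthelm\'e. GEC itself can diverge on strongly convex problems, even under every constant damping. We give a single-loop update with the same estimation steps and fixed points, and prove that it converges from every initialization. For MMSE estimation the convergence is linear and requires neither smoothness nor strong convexity.
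\end{abstract}

\section{Introduction}

Let $x\in\R^N$ be an unknown vector whose posterior, given data $y$, is
\begin{equation}\label{eq:post}
p(x|y)=Z^{-1}\exp[-f_1(x)-f_2(x)].
\end{equation}
Two standard tasks are \emph{MAP estimation}, which minimizes $f_1+f_2$, and \emph{MMSE estimation}, which asks for the posterior means and variances. The \emph{generalized expectation consistent} (GEC) method of Fletcher, Sahraee-Ardakan, Rangan and Schniter \cite{FSRS} addresses both by working with the two penalties in turn. It extends the EC method \cite{OW}, is a form of expectation propagation (EP) \cite{Minka}, and contains vector approximate message passing (VAMP) \cite{VAMP}.

GEC updates first-order terms, which locate the estimate, and second-order terms, which are precisions. The convergence theory in \cite{FSRS} assumes smooth, strongly convex penalties and treats the two kinds of terms separately. Theorem~4 there freezes the second-order terms. Theorem~5 there releases them, but only for MAP estimation started at the exact minimizer.

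Later work has gone in several directions. State evolution describes the coupled iteration for large rotationally invariant random matrices \cite{VAMP,Takeuchi}. For MAP estimation with frozen scalar precisions, contraction conditions appear in \cite{GAK}, and the exact range of admissible damping is now known \cite{NAG,Santamaria}. Adaptive step sizes have been treated when their changes are forced to be summable \cite{LT}. Double-loop methods reach stationary points of the free energy \cite{HZ,OW,SN}, or local minima of a large-system approximation to it \cite{RFSK}. In the large-data limit, EP behaves like Newton's method \cite{DB2}. None of these results shows that the MMSE fixed point of a given finite problem is unique. Dehaene and Barthelm\'e \cite[Sec.~1.4]{DB1} conjectured uniqueness for EP with log-concave factors, and we know of no earlier proof, even for $N=1$.

All results below concern fixed, finite-dimensional problems.
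\begin{itemize}
\item \textbf{Fixed points:} For convex penalties, MMSE-GEC has at most one fixed point, and that point globally minimizes the free energy. The same holds for full-covariance EP with any number of factors in any dimension, which proves the conjecture (Theorem~\ref{thm:unique}). A GEC fixed point exists under mild conditions (Theorem~\ref{thm:exist}).

\item \textbf{Divergence:} Theorem~4 of \cite{FSRS} is false as stated. There is even a strongly convex quadratic problem on which GEC diverges for all constant damping factors (Theorem~\ref{thm:div}). A general convergence theorem thus needs a different update.

\item \textbf{Local convergence:} For a separable prior, or for uniform diagonalization, ordinary damping does make the fixed point attracting (Theorem~\ref{thm:local}).

\item \textbf{Global convergence:} Our main convergence result, Theorem~\ref{thm:main}, concerns a stabilized GEC with the same estimation steps and fixed points. Its first- and second-order terms converge together from every initialization. For MMSE estimation, this holds at a linear rate for all convex penalties that admit a fixed point, with no parameter to tune. Under the hypotheses of \cite{FSRS}, the rate is explicit and independent of $N$, and convergence also holds for MAP estimation.
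\end{itemize}

\section{The Generalized EC Algorithm}

\subsection{Estimation and Diagonalization}

A \emph{convex penalty} is a lower semicontinuous convex function $\R^N\to(-\infty,\infty]$ whose domain has nonempty interior. Throughout, the $f_i$ are convex penalties and $0<Z<\infty$. Products, quotients, inequalities and scalar functions of vectors are componentwise, and $|\cdot|$ is the Euclidean norm. We use the scaled variables $\beta_i=\gamma_ir_i$ of \cite{FSRS}, with $\gamma_i>0$ and $\Gamma_i=\Diag(\gamma_i)$.

\paragraph*{\bf Estimation}
The \emph{belief} of $f_i$ with parameters $(\beta_i,\Gamma_i)$ is the density
\begin{equation}\label{eq:belief}
b_i(x)\propto\exp\left[-f_i(x)+\beta_i\T x-\tfrac12x\T\Gamma_ix\right].
\end{equation}
MMSE estimation returns its mean $\hat x_i$ and covariance $Q_i$. MAP estimation returns its mode $\hat x_i$ and $Q_i=[\nabla^2f_i(\hat x_i)+\Gamma_i]^{-1}$.

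\paragraph*{\bf Diagonalization}
Fix a partition of the coordinates into blocks. Let $d(Q)_n$ be the average of the diagonal entries of $Q$ over the block containing $n$. Singleton blocks give \emph{vector-valued} diagonalization, and a single block gives \emph{uniform} diagonalization. Put $\eta_i=1/d(Q_i)$. All second-order vectors, such as $\gamma_i$ and $\eta_i$, are constant on blocks.

\subsection{Algorithm Description}

Algorithm~\ref{alg:gec} is GEC with damping factors $\rho_1,\rho_2\in(0,1]$. The method of \cite{FSRS} has $\rho_1=\rho_2=1$.

\begin{algorithm}[h]
\caption{GEC with damping}\label{alg:gec}
\begin{algorithmic}[1]
\LOOP
\FOR{$(i,j)=(1,2)$, then $(2,1)$}
\STATE Compute $(\hat x_i,\eta_i)$ from $(\beta_i,\gamma_i)$
\STATE $(\beta_j,\gamma_j)\gets(1-\rho_j)(\beta_j,\gamma_j)+\rho_j(\eta_i\hat x_i-\beta_i,\ \eta_i-\gamma_i)$
\ENDFOR
\ENDLOOP
\end{algorithmic}
\end{algorithm}

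As in the fixed-point theorems of \cite{FSRS}, a \emph{fixed point} is required to have $\gamma_i>0$. It is characterized by
\begin{equation}\label{eq:fix}
\eta_1=\eta_2=\gamma_1+\gamma_2,\qquad
\hat x_1=\hat x_2=(\beta_1+\beta_2)/(\gamma_1+\gamma_2).
\end{equation}

\subsection{Examples}

Some statements refer to one of the following two classes of problems.

\begin{assumption}\label{as:smooth}
Each $f_i$ is $C^2$, and $\kappa^{-1}I\preceq\nabla^2f_i\preceq I$ for some $\kappa\ge1$.
\end{assumption}

This is the Hessian condition of \cite{FSRS}, after rescaling $x$. It gives $(\Gamma_i+I)^{-1}\preceq Q_i\preceq(\Gamma_i+\kappa^{-1}I)^{-1}$. In the MMSE case these bounds are the Cram\'er--Rao and Brascamp--Lieb \cite{BL} inequalities. Hence
\begin{equation}\label{eq:etabd}
\kappa^{-1}\le\eta_i-\gamma_i\le1.
\end{equation}

\begin{assumption}\label{as:prior}
The penalty $f_1(x)=\sum_nf_{1n}(x_n)$ is separable, and $e^{-f_1}$ is integrable. The penalty $f_2$ is bounded below and is not invariant under translation along any coordinate axis.
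\end{assumption}

This class includes linear, logistic and probit regression with any independent log-concave prior, such as a Laplace or uniform prior. The design matrix may have any shape and rank, provided it has no zero column.

\section{Fixed Points of GEC}

\subsection{A Variance Inequality}

Let $b\propto\exp[-h(x)-\frac12x\T\Gamma x]$, where $h$ is a convex penalty and $\Gamma\succ0$. Suppose that $b$ has mean zero and covariance $Q$. For $a\in\R^N$ and any $W\in\R^{N\times N}$, define
\begin{equation}\label{eq:deficit}
\Delta_b(a,W)=a\T\Gamma a+2\tr(\Gamma WQW\T)-\var_b\left[x\T\Gamma(a+Wx)\right].
\end{equation}

\begin{lemma}\label{lem:var}
We have $\Delta_b(a,W)\ge0$. If equality holds, there is a constant $c$ such that the flow $\Phi_t$ of $\dot x=a+Wx$ satisfies $h\circ\Phi_t=h+ct$ almost everywhere, for every $t$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:var}.\end{proof}

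The case of even $b$, with $\Gamma=I$, $a=0$ and symmetric $W$, is the inequality behind the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, and we use their $L^2$ method. To allow nonsymmetric $W$, we use Fathi's Stein kernel \cite{Fathi} and a change of metric that makes $W$ orthogonal. The second device is adapted from Letwin's work on symmetric quadratic forms \cite{Letwin}.

\subsection{Convexity of the Free Energy}

We treat GEC and full-covariance EP together. Let $\cS$ be either the space of diagonal matrices that are constant on blocks, or the space of all symmetric matrices. Let $\Pi$ be the orthogonal projection onto $\cS$. The \emph{moments} of a density are $(\mu,\Sigma)=(\E x,\Pi\Cov x)$. Beliefs are defined by \eqref{eq:belief}, with positive definite $\Gamma_i\in\cS$.

For a convex penalty $f$ and a positive definite $\Sigma\in\cS$, put
\begin{align}
\Psi(\beta,\Gamma)&=\log\int\exp\left[-f(x)+\beta\T x-\tfrac12x\T\Gamma x\right]dx,\nonumber\\
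G(\mu,\Sigma)&=\sup_{\beta,\ 0\preceq\Gamma\in\cS}\left\{\beta\T\mu-\tfrac12\tr\left[\Gamma(\Sigma+\mu\mu\T)\right]-\Psi(\beta,\Gamma)\right\}.\label{eq:G}
\end{align}
By the Gibbs variational inequality, any density $b$ with moments $(\mu,\Sigma)$ satisfies
\begin{equation}\label{eq:gibbs}
G(\mu,\Sigma)\le D(b\|e^{-f}):=\E_bf-H(b),
\end{equation}
with equality when $b$ is a belief of $f$. Here $H$ is differential entropy. A \emph{geodesic} is a curve
\begin{equation}\label{eq:geo}
\mu_t=\mu+ta,\qquad\Sigma_t=\Sigma^{1/2}e^{2tW}\Sigma^{1/2},\qquad a\in\R^N,\ W\in\cS.
\end{equation}
Any two pairs $(\mu,\Sigma)$ are joined by such a curve.

\begin{lemma}\label{lem:cvx}
Let $\Omega$ be the interior of the domain of $f$.
\begin{enumerate}[(a)]
\item $G$ is lower semicontinuous, and is finite exactly when $\mu\in\Omega$. There, \eqref{eq:G} has a unique maximizer and $G$ is differentiable. At the moments of a belief, the maximizer is the parameter of that belief, and $G$ is smooth nearby.
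\item $G$ is convex along every geodesic.
\item If a belief $b$ has moments $(0,I)$, then $\frac{d^2}{dt^2}G(ta,e^{2tW})\big|_{t=0}\ge\Delta_b(a,W)$ for $W\in\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:cvx}.\end{proof}

In the diagonal case, write $\Sigma=\Diag(e^{-\tau})$ and $z=(\mu,\tau)$. We give such pairs the inner product
\begin{equation}\label{eq:ip}
\langle(\mu,\tau),(\mu',\tau')\rangle=\mu\T\mu'+\tfrac12\tau\T\tau',
\end{equation}
with norm $\|\cdot\|$. Geodesics are then straight lines, so $G$ is an ordinary convex function of $z$. If $(\beta,\Diag\gamma)$ is the maximizer in \eqref{eq:G}, then
\begin{equation}\label{eq:grad}
\nabla G(z)=(\beta-\gamma\mu,\ \gamma e^{-\tau}).
\end{equation}

\subsection{Uniqueness}

Now allow $L\ge2$ convex penalties, with $0<\int e^{-\sum_if_i}<\infty$. A fixed point of Gaussian EP is a family of beliefs $b_1,\dots,b_L$ with common moments $(\mu,\Sigma)$ such that
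\begin{equation}\label{eq:epfix}
\sum_i\Gamma_i=(L-1)\Sigma^{-1},\qquad\sum_i\beta_i=(L-1)\Sigma^{-1}\mu.
\end{equation}
The pairs $(\beta_i,\Gamma_i)$ describe the cavity distributions, and $\Gamma_i\succ0$ says that these are proper. For $L=2$ and diagonal $\cS$, this is \eqref{eq:fix} with MMSE estimation. With $G_i$ built from $f_i$, define
\[
F(\mu,\Sigma)=\sum_iG_i(\mu,\Sigma)+\frac{L-1}2\log\det(2\pi e\Sigma).
\]

\begin{theorem}\label{thm:unique}
For either choice of $\cS$, there is at most one fixed point. If it exists, its moments are the unique global minimizer of $F$, and the Hessian of $F$ there is positive definite. Moreover, it globally solves the Bethe free energy problem
\[
\min_{b_1,\dots,b_L}\max_q\ \sum_iD(b_i\|e^{-f_i})+(L-1)H(q)
\]
over densities $b_1,\dots,b_L,q$ with common moments.
\end{theorem}
\begin{proof}See Appendix~\ref{app:unique}.\end{proof}

The conjecture of \cite{DB1} was posed for $N=1$. Theorem~\ref{thm:unique} also strengthens \cite[Thm.~3]{FSRS}, which shows only that fixed points are stationary. A convexity result in a similar spirit is known for Gaussian variational inference \cite{CB}, where the objective involves only Gaussian densities.

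\subsection{Existence}

From here on, $L=2$ and $\cS$ is diagonal.

\begin{theorem}\label{thm:exist}
For every partition, MMSE-GEC has exactly one fixed point under Assumption~\ref{as:smooth} or Assumption~\ref{as:prior}. MAP-GEC has exactly one under Assumption~\ref{as:smooth}.
\end{theorem}
\begin{proof}See Appendix~\ref{app:exist}.\end{proof}

The MAP statement is essentially contained in \cite[Thms.~1 and 5]{FSRS}. We include it for later use.

\section{Convergence and Divergence of Damped GEC}

The unique fixed point need not attract Algorithm~\ref{alg:gec}. The following examples are quadratic, so they apply to both MAP and MMSE estimation.

\begin{theorem}\label{thm:div}
In each case below there are strongly convex quadratic penalties with the following property. If the $\gamma_i$ start at their fixed-point values, the iterates of Algorithm~\ref{alg:gec} are unbounded for all initial $(\beta_1,\beta_2)$ outside a proper subspace.
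\begin{enumerate}[(a)]
\item $N=3$, uniform diagonalization, and no damping.
\item $N=12$, vector-valued diagonalization, and arbitrary $\rho_1,\rho_2\in(0,1]$. The penalties do not depend on $\rho_1,\rho_2$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:div}.\end{proof}

The $\gamma_i$ stay constant in these examples, so part (a) contradicts \cite[Thm.~4]{FSRS}. The proof given there uses the inequality $|\gamma_2-q_1||\gamma_1-q_2|<(\gamma_1+q_1)(\gamma_2+q_2)$ for positive scalars, which fails at $(\gamma_1,\gamma_2,q_1,q_2)=(1,2,\frac15,10)$. That unequal frozen step sizes can require damping is known from \cite{NAG}. An analogue of (b) for Gaussian belief propagation appears in \cite{Watanabe}.

In example (b), neither penalty is separable. If one of them is, damping restores local stability.

\begin{theorem}\label{thm:local}
Suppose that $f_1$ is a sum of functions of the individual blocks, and that MMSE-GEC has a fixed point. For $\rho_1=1$ and all sufficiently small $\rho_2>0$, Algorithm~\ref{alg:gec} converges linearly to that point from all nearby initializations.
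\end{theorem}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

The hypothesis on $f_1$ is automatic under uniform diagonalization. The theorem therefore covers damped MMSE-VAMP with a log-concave prior and a deterministic matrix.

\section{Global Convergence of the First- and Second-Order Terms}

\subsection{Stabilized GEC}

Lemma~\ref{lem:cvx} suggests the invertible change of variables
\[
\mu=\frac{\beta_1+\beta_2}{\gamma_1+\gamma_2},\qquad w=\beta_1-\gamma_1\mu,\qquad\tau=\log(\gamma_1+\gamma_2),\qquad\lambda=\log\frac{\gamma_1}{\gamma_2}.
\]
Algorithm~\ref{alg:sgec} updates these variables. Like GEC, it uses one estimation step per penalty and $O(N)$ further operations in each iteration. Its fixed points are exactly the solutions of \eqref{eq:fix}.

\begin{algorithm}[h]
\caption{Stabilized GEC}\label{alg:sgec}
\begin{algorithmic}[1]
\LOOP
\STATE $p_1\gets1/(1+e^{-\lambda})$, \ $p_2\gets1-p_1$, \ $w_1\gets w$, \ $w_2\gets-w$
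\FOR{$i=1,2$}
\STATE $\gamma_i\gets p_ie^\tau$, \ $\beta_i\gets\gamma_i\mu+w_i$
\STATE Compute $(\hat x_i,\eta_i)$ from $(\beta_i,\gamma_i)$
\STATE $u_i\gets\beta_i-\gamma_i\hat x_i$, \ $\alpha_i\gets\gamma_i/\eta_i$, \ $\tau_i\gets\log\eta_i$
\ENDFOR
\STATE Choose a step size $\epsilon>0$
\STATE $\mu\gets\mu-\epsilon(u_1+u_2)$, \ $\tau\gets\tau-\epsilon(\alpha_1+\alpha_2-1)$
\STATE $w\gets w-\epsilon(\hat x_1-\hat x_2)$, \ $\lambda\gets\lambda-\epsilon(\tau_1-\tau_2)$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Group the variables as $z=(\mu,\tau)$, $z_i=(\hat x_i,\tau_i)$, $s_i=(w_i,p_i)$ and $\hat s_i=(u_i,\alpha_i)$. Using \eqref{eq:ip}, define
\[
\varphi=\sum_i\langle z-z_i,\hat s_i-s_i\rangle,\qquad R=\Big\|\sum_i(\hat s_i-s_i)\Big\|^2+\|z_1-z_2\|^2.
\]
We consider two step-size rules.
\begin{itemize}
\item The \emph{adaptive rule} takes $\epsilon=\varphi/R$. It stops if $R=0$, which happens exactly at a fixed point.
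\item The \emph{clipped rule}, for Assumption~\ref{as:smooth}, takes $\epsilon=1/(8\kappa^2)$. Initially and after every update, it clips each $\tau_n$ to $[\log(2/\kappa),\log2]$ and each $\lambda_n$ to $[-\log\kappa,\log\kappa]$.
\end{itemize}

\subsection{Convergence}

Let stars denote fixed-point values. We measure the error by
\begin{equation}\label{eq:V}
V=\tfrac12\|z-z^*\|^2+\tfrac12|w-w^*|^2+\tfrac12\sum_{n=1}^N\sum_{i=1}^2p^*_{in}\log\frac{p^*_{in}}{p_{in}},
\end{equation}
and write $V_k$ for its value after $k$ iterations. As a function of $(\mu,w,\tau,\lambda)$, $V$ has compact sublevel sets. Near the fixed point it is comparable to the squared distance from that point.

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg:sgec} with any partition and from any initialization.
\begin{enumerate}[(a)]
\item Use MMSE estimation and the adaptive rule. Let $f_1,f_2$ be any convex penalties that admit a fixed point, for instance those of Assumption~\ref{as:smooth} or~\ref{as:prior}. Then $V_k\le r^kV_0$ for some $r<1$ that depends only on the problem and on $V_0$.
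\item Use MMSE estimation and the clipped rule. Under Assumption~\ref{as:smooth},
\begin{equation}\label{eq:rate}
V_k\le\Big(1-\frac1{288\kappa^5}\Big)^kV_0.
\end{equation}
\item Use MAP estimation and the clipped rule. Under Assumption~\ref{as:smooth}, $V_k\to0$, and $\mu^*$ minimizes $f_1+f_2$. The first-order error $|\mu-\mu^*|^2+|w-w^*|^2$ decays at the rate in \eqref{eq:rate}. If the Hessians are locally H\"older continuous, $V_k$ also decays geometrically.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

We have not optimized the power of $\kappa$. Penalties supported on a subspace, as in the lifted generalized linear model of \cite{FSRS}, lie outside our hypotheses. We also leave open whether ordinary damping gives global convergence in the setting of Theorem~\ref{thm:local}.

\section{Relation to Operator Splitting}

MAP-GEC with frozen precisions is a variant of ADMM \cite{FSRS}. Lemma~\ref{lem:cvx} extends the link with convex splitting to the full MMSE problem. By \eqref{eq:grad}, an estimation step returns a point $(z_i,\hat s_i)$ on the graph of the monotone map $\nabla G_i$. A fixed point solves $\nabla G_1(z)+\nabla G_2(z)=(0,1)$. The precisions are thus among the unknowns of a convex program.

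The quantity $\varphi$ and the adaptive rule come from the projective splitting method of Eckstein and Svaiter \cite{ES}. Algorithm~\ref{alg:sgec} replaces their proximal steps by the GEC estimation steps, and updates $p_1$ through its logit so that both precisions stay positive. If $\gamma_1=\gamma_2=1$ are frozen, it reduces to $\beta_j\gets(1-\epsilon)\beta_j+\epsilon(2\hat x_i-\beta_i)$. This is damped GEC with simultaneous updates.

\appendices

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}

Replacing $(x,a,W)$ by $(\Gamma^{1/2}x,\Gamma^{1/2}a,\Gamma^{1/2}W\Gamma^{-1/2})$ reduces the lemma to $\Gamma=I$. Put $X=a+Wx$, $g=x\T X-\E[x\T X]$ and $\Delta=\Delta_b(a,W)$. We prove that $\Delta\ge0$ and
\begin{equation}\label{eq:stab}
\left(\E[X\T\nabla\phi-g\phi]\right)^2\le\Delta\,\E|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty.
\end{equation}
Let $\nu$ be an independent standard Gaussian vector and $0<t<1$. The law of $\sqrt{1-t}\,x+\sqrt t\,\nu$ is centered and has a smooth density $e^{-U}$ with $\nabla^2U\succeq I$, because convolution preserves strong log-concavity \cite{SW}. Every expectation in \eqref{eq:deficit} and \eqref{eq:stab} converges as $t\to0$. So we may assume that $b=e^{-U}$ has this form.

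For a smooth, compactly supported vector field $\xi$ with Jacobian $\partial\xi$, put $\delta\xi=\xi\T\nabla U-\operatorname{div}\xi$. Integration by parts gives
\begin{equation}\label{eq:boch}
\E[\phi\,\delta\xi]=\E[\xi\T\nabla\phi],\qquad\E(\delta\xi)^2=\E\tr[(\partial\xi)^2]+\E[\xi\T\nabla^2U\xi]
\end{equation}
for smooth $\phi$. We use two known facts.
\begin{enumerate}[(i)]
\item For a fixed matrix $S\succ0$, the functions $\delta(S\nabla\psi)$ with $\psi\in C_c^\infty$ are dense in the mean-zero subspace of $L^2(b)$. See \cite{CFM} for $S=I$. A linear change of variables gives the general case.
\item A centered density $e^{-U}$ with $\nabla^2U\succeq I$ admits a symmetric matrix field $T(x)$ such that $0\preceq T\preceq I$ and $\E[x\T\xi]=\E\tr(T\,\partial\xi)$ for all test fields $\xi$. This is \cite[Cor.~2.4]{Fathi}, which rests on \cite{Klartag}. Applying it to truncated linear fields gives $\E T=Q$.
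\end{enumerate}

Fix $\varepsilon>0$. Put $S=(W\T W+\varepsilon I)^{-1}$, $\xi=S\nabla\psi$ and $B=S^{1/2}\nabla^2\psi\,S^{1/2}$. Then $\tr[(\partial\xi)^2]=\|B\|_F^2$, and $WS^{1/2}$ has operator norm at most one. By (ii),
\begin{align*}
2\E[x\T W\xi]-\E\|B\|_F^2&=\E\left[2\tr(S^{-1/2}TWS^{1/2}B)-\|B\|_F^2\right]\\
&\le\E\|S^{-1/2}T\|_F^2\le\tr(S^{-1}Q)=\tr(WQW\T)+\varepsilon\tr Q,
\end{align*}
where the last inequality uses $T^2\preceq T$. Since $\nabla g=X+W\T x$, the identities \eqref{eq:boch} now give
\begin{align*}
\E g^2-\E(g-\delta\xi)^2&=2\E[\xi\T\nabla g]-\E(\delta\xi)^2\\
&\le\E|X|^2-\E|X-\xi|^2+\tr(WQW\T)+\varepsilon\tr Q.
\end{align*}
Because $\E|X|^2=|a|^2+\tr(WQW\T)$, this reads
\[
\E|X-\xi|^2\le\Delta+\varepsilon\tr Q+\E(g-\delta\xi)^2.
\]
By (i), we can choose $\psi$ so that the last term is at most $\varepsilon$. Letting $\varepsilon\to0$ proves $\Delta\ge0$. It also proves \eqref{eq:stab}, by the Cauchy--Schwarz inequality applied to
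\[
\E[X\T\nabla\phi-g\phi]=\E[(X-\xi)\T\nabla\phi]-\E[(g-\delta\xi)\phi].
\]

Return to the original $b$ and suppose that $\Delta=0$. Taking $\phi=\chi e^{|x|^2/2}$ in \eqref{eq:stab} gives
\[
\int(X\T\nabla\chi+c_0\chi)e^{-h}\,dx=0\qquad\text{for all }\chi\in C_c^\infty,
\]
where $c_0=\E[x\T X]$. Apply this to $\chi\circ\Phi_t$, whose derivative in $t$ is $X\T\nabla(\chi\circ\Phi_t)$. We obtain $\int(\chi\circ\Phi_t)e^{-h}=e^{-c_0t}\int\chi e^{-h}$. The Jacobian determinant of $\Phi_t$ is the constant $e^{t\tr W}$, so the claim follows by a change of variables.

\section{Proof of Lemma~\ref{lem:cvx}}\label{app:cvx}

With $u=\beta-\Gamma\mu$, the objective in \eqref{eq:G} equals
\begin{equation}\label{eq:centered}
-\tfrac12\tr(\Gamma\Sigma)-\log\int\exp\left[-f(x)+u\T(x-\mu)-\tfrac12(x-\mu)\T\Gamma(x-\mu)\right]dx.
\end{equation}

We start with (a). As a supremum of continuous functions, $G$ is lower semicontinuous. If $\mu\notin\Omega$, take $\Gamma=I$ and send $u$ to infinity along the outer normal of a hyperplane through $\mu$ that has $\Omega$ on one side. This gives $G=\infty$.

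If $\mu\in\Omega$, restrict the integral to a ball about $\mu$ on which $f$ is bounded and whose squared radius is at most $\lambda_{\min}(\Sigma)/2$. The objective is then at most
\begin{equation}\label{eq:coerc}
C-c|u|-\tfrac14\tr(\Gamma\Sigma)
\end{equation}
for constants $C$ and $c>0$. The function $\Psi$ is lower semicontinuous by Fatou's lemma, and is strictly convex where finite. So the maximizer exists and is unique.

As a function of $(\mu,\Sigma+\Pi(\mu\mu\T))$, $G$ is a convex conjugate that is finite on an open set. Uniqueness of the maximizer makes it differentiable there. At the moments of a belief, the parameter of that belief satisfies the first-order conditions, so it is the maximizer. The Hessian of $\Psi$ is positive definite there, and smoothness follows from the inverse function theorem.

For (b), let $G^\varepsilon$ be the supremum obtained by adding $\frac\varepsilon2\log\det\Gamma$ to the objective. Let $\mu\in\Omega$. By \eqref{eq:coerc}, this supremum is attained at some $\Gamma\succ0$, and the maximizers stay bounded as $\varepsilon\to0$. Restricting \eqref{eq:G} to $\Gamma\succ0$ does not change its value, since $\Psi$ decreases in $\Gamma$. Hence $G^\varepsilon\to G$ pointwise. Being a finite convex conjugate, $G^\varepsilon$ is also continuous.

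A continuous function on an open interval is convex if, at each point, it is touched from below by a smooth function whose second derivative at that point is nonnegative. Indeed, after adding a positive multiple of $t^2$ and any affine function, it has no interior maximum. We check this condition for $G^\varepsilon$ along \eqref{eq:geo}, at any $t_0$ with $\mu_{t_0}\in\Omega$.

The substitution $x=\mu_{t_0}+\Sigma^{1/2}e^{t_0W}x'$ preserves $\cS$ and changes $G^\varepsilon$ by a constant. So we may assume that $t_0=0$, $\mu_t=ta$ and $\Sigma_t=e^{2tW}$. Let $(\beta,\Gamma)$ be the maximizer at $t=0$. By the first-order conditions, its belief $b$ has mean zero and a covariance $Q$ with
\begin{equation}\label{eq:foc}
\Pi Q=I-\varepsilon\Gamma^{-1}.
\end{equation}
Let $\ell(t)$ be the penalized objective at $(\mu_t,\Sigma_t)$, evaluated at
\[
\beta_t=\beta+t\Gamma a,\qquad\Gamma_t=\Gamma-t(\Gamma W+W\Gamma).
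\]
Then $\ell$ touches $G^\varepsilon$ from below at $t=0$. Along this line, the exponent in $\Psi$ changes by $t\,x\T\Gamma(a+Wx)$. Differentiating the four terms of $\ell$ twice gives
\begin{align*}
\ell''(0)={}&2a\T\Gamma a+\left[2\tr(\Gamma W^2)-a\T\Gamma a\right]-\var_b\left[x\T\Gamma(a+Wx)\right]\\
&-\varepsilon\left[\tr W^2+\tr(\Gamma W\Gamma^{-1}W)\right].
\end{align*}
Since $W\Gamma W\in\cS$, equation \eqref{eq:foc} gives $\tr(\Gamma WQW)=\tr(\Gamma W^2)-\varepsilon\tr(\Gamma W\Gamma^{-1}W)$. Therefore
\[
\ell''(0)=\Delta_b(a,W)+\varepsilon\left[\tr(\Gamma W\Gamma^{-1}W)-\tr W^2\right].
\]
The first term is nonnegative by Lemma~\ref{lem:var}. In an eigenbasis of $\Gamma$, the bracket equals $\sum_{j<k}W_{jk}^2(\gamma_j/\gamma_k+\gamma_k/\gamma_j-2)\ge0$. Thus $G^\varepsilon$ is convex along geodesics, and so is its limit $G$. The same computation with $\varepsilon=0$ proves (c).

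\section{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

The function $\log\det\Sigma$ is affine along geodesics, so $F$ is convex along them. Take a fixed point, and change coordinates so that its moments are $(0,I)$. Then $\sum_i\beta_i=0$ and $\sum_i\Gamma_i=(L-1)I$. The derivative of $F(ta,e^{2tW})$ at $t=0$ is
\[
\sum_i\left[\beta_i\T a-\tr(\Gamma_iW)\right]+(L-1)\tr W=0.
\]
We claim that
\begin{equation}\label{eq:strict}
\sum_i\Delta_{b_i}(a,W)>0\qquad\text{for all nonzero }(a,W)\in\R^N\times\cS.
\end{equation}
Suppose that the sum vanishes. The equality case of Lemma~\ref{lem:var} then applies to every $h_i=f_i-\beta_i\T x$, with the same flow $\Phi_t$. Since $\sum_ih_i=\sum_if_i$, this flow maps the posterior to a multiple of itself, and hence to itself. The posterior is a log-concave density, so it has a finite covariance $C\succ0$. Invariance gives $e^{tW}Ce^{tW}=C$. Thus $WC+CW=0$, so $\tr(WCW)=0$ and $W=0$. Invariance of the mean then gives $a=0$. This proves \eqref{eq:strict}.

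By Lemma~\ref{lem:cvx}(c), $F$ has zero gradient and a positive definite Hessian at the fixed point. Convexity along geodesics makes this point the unique global minimizer. All fixed points therefore have the same moments, and by Lemma~\ref{lem:cvx}(a) they have the same parameters.

Finally, the largest entropy among densities with moments $(\mu,\Sigma)$ is $\frac12\log\det(2\pi e\Sigma)$. By \eqref{eq:gibbs}, the Bethe objective maximized over $q$ is at least $F(\mu,\Sigma)$, with equality at the fixed point.

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

Consider MMSE estimation. We first show that
\begin{equation}\label{eq:S}
\gamma_i\,d(Q_i)<1.
\end{equation}
For $i=2$ we assume $\gamma_2>0$. For $i=1$ we allow any $\gamma_1\ge0$ for which \eqref{eq:belief} is integrable. Under Assumption~\ref{as:smooth}, \eqref{eq:S} follows from the Brascamp--Lieb inequality.

Under Assumption~\ref{as:prior}, apply Lemma~\ref{lem:var} after centering, with $W=0$ and $a$ the $n$th coordinate vector. It gives $\gamma_{2n}\var_{b_2}(x_n)\le1$, with equality only if $f_2(x+ta)=f_2(x)+ct$. The lower bound on $f_2$ would force $c=0$, which is excluded. If $\gamma_{1n}>0$, the same argument applies to the $n$th factor of $b_1$. Equality would make $f_{1n}$ affine, contrary to integrability. This proves \eqref{eq:S}.

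Next we show that $F$ attains its minimum. Below, $C$ denotes a constant that may change. Since $e^{-f_1}$ is integrable and log-concave, $f_1(x)\ge2c\|x\|_1-C$ for some $c>0$. Use \eqref{eq:centered} with $\gamma=e^\tau$, taking $u=c\operatorname{sign}(\mu)$ for $f_1$ and $u=0$ for $f_2$. The bound
\[
\int e^{-c|t|-\gamma_n(t-\mu_n)^2/2}\,dt\le\min\left\{2/c,\sqrt{2\pi/\gamma_n}\right\}
\]
and the lower bound on $f_2$ give
\[
G_1\ge c\|\mu\|_1+\tfrac12\sum_n\max(\tau_n,0)-C,\qquad G_2\ge\tfrac12\sum_n\tau_n-C.
\]
The tangent plane at the moments of any one belief gives a second bound, $G_2\ge\bar u\T\mu+\frac12\bar\alpha\T\tau-C$, where $0<\bar\alpha<1$ by \eqref{eq:grad} and \eqref{eq:S}. Combine the two bounds on $G_2$, with weight $\theta\in(0,1)$ on the second:
\[
F\ge(c-\theta\|\bar u\|_\infty)\|\mu\|_1+\tfrac12\sum_n\left[\max(\tau_n,0)-\theta(1-\bar\alpha_n)\tau_n\right]-C.
\]
For small $\theta$, the right side is coercive. Also, $F$ is lower semicontinuous, and it is finite somewhere because $Z>0$. So it has a minimizer $(\mu,\tau)$.

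Let $(\beta_i,\gamma_i)$, with $\gamma_i\ge0$, be the maximizers in \eqref{eq:G} at this point. By \eqref{eq:grad},
\[
\gamma_1+\gamma_2=e^\tau,\qquad\beta_1+\beta_2=e^\tau\mu.
\]
The densities $b_i$ are log-concave and so have exponential tails. Optimality in $\beta_i$ therefore shows that both have mean $\mu$.

Suppose that $\gamma_2$ vanishes on a block. On that block $\gamma_1=e^\tau>0$. By separability or strong convexity of $f_1$, the objective is differentiable in this block of $\gamma_1$. Optimality gives $d(Q_1)=e^{-\tau}$ on the block, contradicting \eqref{eq:S}. Thus $\gamma_2>0$, and optimality gives $d(Q_2)=e^{-\tau}$. Now \eqref{eq:S} shows that $\gamma_2<e^\tau$. Hence $\gamma_1>0$ and $d(Q_1)=e^{-\tau}$. This establishes \eqref{eq:fix}, and Theorem~\ref{thm:unique} gives uniqueness.

For MAP estimation, $\nabla f_i(\hat x_i)=\beta_i-\gamma_i\hat x_i$. The second condition in \eqref{eq:fix} thus says that $\beta_i=\gamma_ix^*+\nabla f_i(x^*)$, where $x^*$ minimizes $f_1+f_2$. The first condition is then the condition on $\gamma_1,\gamma_2$ for MMSE estimation with the quadratic penalties
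\begin{equation}\label{eq:quad}
\tfrac12x\T\nabla^2f_i(x^*)\,x.
\end{equation}
Every solution of it gives an MMSE fixed point for \eqref{eq:quad} with zero first-order terms. By the MMSE case, there is exactly one solution.

\section{Proof of Theorem~\ref{thm:div}}\label{app:div}

Let $f_i=\frac12x\T P_ix$. Then $Q_i=(P_i+\Gamma_i)^{-1}$ and $\hat x_i=Q_i\beta_i$. The second-order updates do not involve $\beta_i$.

For (a), take
\[
P_1=\Diag(\tfrac15,11,11),\qquad P_2=\Diag(10,\tfrac2{11},\tfrac2{11}),\qquad\gamma_1=1,\qquad\gamma_2=2.
\]
Then $Q_1=\Diag(\frac56,\frac1{12},\frac1{12})$ and $Q_2=\Diag(\frac1{12},\frac{11}{24},\frac{11}{24})$. Both have trace one, so $\eta_i=3=\gamma_1+\gamma_2$. Each iteration multiplies the first coordinate of $\beta_1$ by $(3\cdot\frac56-1)(3\cdot\frac1{12}-1)=-\frac98$.

For (b), let $O$ be the $6\times6$ matrix with all entries $\frac16$, and put
\[
B=\begin{pmatrix}5&3/2\\3/2&3/4\end{pmatrix},\quad B_0=\Diag(\tfrac15,\tfrac{21}{20}),\quad\Lambda=\Diag(\tfrac1{16},\tfrac{15}{16}),\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
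\]
Define $Q_1=B\otimes O+B_0\otimes(I-O)$ and $\Gamma_1=\Lambda\otimes I$. Obtain $Q_2,\Gamma_2$ from these by conjugating with $X\otimes I$. The matrices $B$, $B_0$, $\Lambda^{-1}-B$ and $\Lambda^{-1}-B_0$ are positive definite, so $P_i:=Q_i^{-1}-\Gamma_i\succ0$. Each $Q_i$ has unit diagonal, and $\Gamma_1+\Gamma_2=I$. Hence the second-order terms are at their fixed point.

Put $J_i=Q_i-I$. On vectors $v\otimes\mathbf1$, the product $J_2J_1$ acts as $[X(B-I)]^2$. The eigenvalues of $X(B-I)$ are $\frac32\pm\mathrm i$. So $J_2J_1$ has the eigenvalue $\zeta=\frac54+3\mathrm i$, with an eigenvector $v_0$. On pairs $(\beta_1,\beta_2)=(t_1v_0,t_2J_1v_0)$, one iteration acts by
\[
t_2\gets(1-\rho_2)t_2+\rho_2t_1,\qquad\text{then}\qquad t_1\gets(1-\rho_1)t_1+\rho_1\zeta t_2.
\]
This map has determinant $m=(1-\rho_1)(1-\rho_2)$ and trace $1+m+\rho_1\rho_2(\zeta-1)$. If both eigenvalues had modulus at most one, their moduli would sum to at most $1+m$. But the real part of the trace exceeds $1+m$. The real linear iteration therefore has spectral radius greater than one, and the initial points with bounded orbits form a proper subspace.

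\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Translate and rescale the blocks so that the fixed point has moments $(0,I)$. Then $\Gamma_1+\Gamma_2=I$. Identify a perturbation of the parameters with the change $a\T x+x\T Wx$ that it causes in the exponent of \eqref{eq:belief}. Give $\omega=(a,W)\in\R^N\times\cS$ the squared norm $|a|^2+2\tr W^2$, which is the variance of this polynomial under the standard Gaussian. In this appendix, $\langle\cdot,\cdot\rangle$ denotes the corresponding inner product.

Define self-adjoint operators $C_i\succ0$ by $\langle\omega,C_i\omega\rangle=\var_{b_i}(a\T x+x\T Wx)$. Let $\Gamma_i$ act by $\Gamma_i\omega=(\Gamma_ia,\Gamma_iW)$. An undamped update takes the parameters of the Gaussian with the moments of $b_i$ and subtracts the input. In an exponential family, the derivative of the moment map is the covariance of the sufficient statistics. The update therefore has Jacobian $J_i=C_i-I$.

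With $\rho_1=1$, the iteration on $(\beta_2,\gamma_2)$ has Jacobian $(1-\rho_2)I+\rho_2J_1J_2$. Its spectral radius is less than one for small $\rho_2$ if every eigenvalue $\zeta$ of $J_1J_2$ has $\operatorname{Re}\zeta<1$. We now prove this.

Lemma~\ref{lem:var} says that
\[
\Delta_{b_i}(\omega)=\langle\omega,\Gamma_i\omega\rangle-\langle\Gamma_i\omega,C_i\Gamma_i\omega\rangle\ge0,
\]
that is, $C_i\preceq\Gamma_i^{-1}$. With $\Theta=\Gamma_2\Gamma_1^{-1}$, we get
\[
-I\prec J_1\preceq\Theta,\qquad-I\prec J_2\preceq\Theta^{-1}.
\]
The blocks are independent under $b_1$, so $J_1$ commutes with $\Gamma_1$, $\Gamma_2$ and $\Theta$.

Let $J_1J_2v=\zeta v$, with $\zeta\ne0$ and a nonzero complex vector $v$. Then $v=v_++v_-$, where $v_\pm$ lie in the positive and negative spectral subspaces of $J_1$. With $J_1^\dagger$ the pseudoinverse, commutation gives
\[
m:=\langle v_+-v_-,J_1^\dagger v\rangle\ge\langle v_+,\Theta^{-1}v_+\rangle+\langle v_-,v_-\rangle>0.
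\]
We also have $\zeta m=\langle v_+-v_-,J_2v\rangle$. The cross terms cancel in the real part, so
\[
m\operatorname{Re}\zeta=\langle v_+,J_2v_+\rangle-\langle v_-,J_2v_-\rangle\le\langle v_+,\Theta^{-1}v_+\rangle+\langle v_-,v_-\rangle\le m.
\]
Equality throughout would force $v_-=0$, $J_2v=\Theta^{-1}v$ and $J_1v=\Theta v$. By commutation, $\omega=\Gamma_2^{-1}v$ would then satisfy $C_i\Gamma_i\omega=\omega$ for both $i$. Both $\Delta_{b_i}$ would vanish on the real and imaginary parts of $\omega$, contradicting \eqref{eq:strict}. Hence $\operatorname{Re}\zeta<1$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{A Descent Inequality}

Put $M_i=\langle z_i-z^*,\hat s_i-s_i^*\rangle$ and $M=M_1+M_2$. For MMSE estimation, \eqref{eq:grad} gives $\hat s_i=\nabla G_i(z_i)$ and $s_i^*=\nabla G_i(z^*)$. Thus $M_i\ge0$ by Lemma~\ref{lem:cvx}. Since $s_1+s_2=s_1^*+s_2^*=(0,1)$, expanding both sides shows that
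\begin{equation}\label{eq:id}
\Big\langle z-z^*,\sum_i(\hat s_i-s_i)\Big\rangle+\langle s_1-s_1^*,z_1-z_2\rangle=\varphi+M.
\end{equation}
As a function of $\lambda_n$, the inner sum in \eqref{eq:V} has derivative $p_{1n}-p_{1n}^*$ and second derivative at most $\frac14$. By \eqref{eq:id} and Taylor's formula, the value $V^+$ after one update satisfies
\[
V^+\le V-\epsilon(\varphi+M)+\tfrac12\epsilon^2R.
\]
Hence
\begin{equation}\label{eq:descent}
V^+\le V-\epsilon(\tfrac12\varphi+M)\qquad\text{whenever }\epsilon R\le\varphi.
\end{equation}

The definitions give $u_i-w_i=\gamma_i(\mu-\hat x_i)$ and $\log\alpha_i-\log p_i=\tau-\tau_i$. So each component of $\hat s_i-s_i$ is a positive multiple of the same component of $z-z_i$. The multiplier is either $\gamma_{in}$ or a number between $p_{in}$ and $\alpha_{in}$. It follows that $\varphi\ge0$, with equality exactly at a fixed point. If all components of $\gamma_i,p_i,\alpha_i$ lie in $[1/K,K]$, it also follows that
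\begin{equation}\label{eq:K}
\sum_i\|z-z_i\|^2\le K\varphi,\qquad\sum_i\|\hat s_i-s_i\|^2\le K\varphi,\qquad R\le4K\varphi.
\end{equation}

\subsection{Proof of Part (a)}

By \eqref{eq:descent}, the iterates stay in the compact set $\{V\le V_0\}$. By continuity, \eqref{eq:K} holds on this set for some $K$. Thus $\epsilon\ge1/(4K)$ and $V^+\le V-\varphi/(8K)$. It remains to show that $V\le C\varphi$ on this set, for some constant $C$.

Near the fixed point, the $G_i$ are smooth and $z_i$ is close to $z^*$. By \eqref{eq:K},
\[
\nabla F(z)=\sum_i\left[\nabla G_i(z)-\nabla G_i(z_i)+\hat s_i-s_i\right]=O(\sqrt\varphi).
\]
Theorem~\ref{thm:unique} gives $\nabla F(z^*)=0$ and $\nabla^2F(z^*)\succ0$, so $z-z^*=O(\sqrt\varphi)$. Consequently
\[
s_1-s_1^*=(s_1-\hat s_1)+\nabla G_1(z_1)-\nabla G_1(z^*)=O(\sqrt\varphi).
\]
Thus $V=O(\varphi)$ in a neighborhood of the fixed point. On the rest of the compact set, $\varphi$ is continuous and is positive by uniqueness. This proves (a).

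\subsection{Proof of Part (b)}

By \eqref{eq:fix} and \eqref{eq:etabd}, $\kappa^{-1}\le\gamma_i^*\le1$. The fixed point therefore lies in the clipping box. Since $V$ is a sum of convex functions of single coordinates, each minimized at the fixed point, clipping does not increase $V$. In the box,
\[
p_i\ge\frac1{2\kappa},\qquad p_1p_2\ge\frac1{4\kappa},\qquad\frac1{\kappa^2}\le\gamma_i\le2,\qquad\eta_i\le3,\qquad\frac1{2\kappa^2}\le\alpha_i\le1.
\]
So \eqref{eq:K} holds with $K=2\kappa^2$, and \eqref{eq:descent} holds with $\epsilon=1/(8\kappa^2)$. We claim that
\begin{equation}\label{eq:two}
\|z_1-z^*\|^2\le3\kappa M_1,\qquad\|\hat s_1-s_1^*\|^2\le4\kappa M_1.
\end{equation}

For the first bound, view $b_1$ as the belief of the convex penalty $f_1-|x|^2/(2\kappa)$ with parameters $(\beta_1,\gamma_1+\kappa^{-1})$. For that penalty, the gradient \eqref{eq:grad} at $z_1$ is $\hat s_1+\kappa^{-1}(-\hat x_1,e^{-\tau_1})$. The same holds at the fixed point. Monotonicity of this gradient gives
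\[
\kappa M_1\ge|\hat x_1-\mu^*|^2-\tfrac12(e^{-\tau_1}-e^{-\tau^*})\T(\tau_1-\tau^*)\ge\tfrac13\|z_1-z^*\|^2,
\]
because $e^{-\tau_1},e^{-\tau^*}\ge\frac13$.

For the second bound, let $h=(a,t)$, where $t$ is constant on blocks and $|t_n|\le1$. Put $c=e^{-t/2}-1$. If $x\sim b_1^*$, then $x+a+c(x-\mu^*)$ has moments $z^*+h$ and entropy $H(b_1^*)-\frac12\sum_nt_n$. Integration by parts gives
\[
\E\nabla f_1=w^*,\qquad\E[(x_n-\mu_n^*)\partial_nf_1]=1-\gamma_{1n}^*\var(x_n).
\]
Using \eqref{eq:gibbs} and $\nabla^2f_1\preceq I$, and averaging within blocks, we obtain
\begin{align*}
G_1(z^*+h)-G_1(z^*)-\langle s_1^*,h\rangle&\le\tfrac12|a|^2+\sum_n\left[(1-p_{1n}^*)(c_n+\tfrac12t_n)+\tfrac12c_n^2e^{-\tau_n^*}\right]\\
&\le\kappa\|h\|^2.
\end{align*}
The last step uses $c_n+t_n/2\le t_n^2/6$, $c_n^2\le t_n^2/2$ and $e^{-\tau_n^*}\le\kappa/2$. On the other hand, the tangent inequalities at $z_1$ and at $z^*$ give
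\[
G_1(z^*+h)\ge G_1(z^*)+\langle s_1^*,z_1-z^*\rangle+\langle\hat s_1,z^*+h-z_1\rangle.
\]
Together these yield $M_1\ge\langle\hat s_1-s_1^*,h\rangle-\kappa\|h\|^2$. The choice $h=(\hat s_1-s_1^*)/(2\kappa)$ is admissible, because $\alpha_1$ and $p_1^*$ have components in $[0,1]$. It proves \eqref{eq:two}.

Finally, relative entropy is at most the $\chi^2$-divergence. So the inner sum in \eqref{eq:V} is at most $(p_{1n}-p_{1n}^*)^2/(p_{1n}p_{2n})\le4\kappa(p_{1n}-p_{1n}^*)^2$. By \eqref{eq:K} and \eqref{eq:two},
\begin{align*}
V&\le\tfrac12\|z-z^*\|^2+4\kappa\|s_1-s_1^*\|^2\\
&\le(K\varphi+3\kappa M)+8\kappa(K\varphi+4\kappa M)\le36\kappa^3(\tfrac12\varphi+M).
\end{align*}
Substituting this into \eqref{eq:descent} proves \eqref{eq:rate}.

\subsection{Proof of Part (c)}

Appendix~\ref{app:exist} shows that $\mu^*$ minimizes $f_1+f_2$. Let $r=1-1/(288\kappa^5)$. Write $V=V'+V''$, where $V'=\frac12|\mu-\mu^*|^2+\frac12|w-w^*|^2$.

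The derivations of \eqref{eq:id}--\eqref{eq:K} are componentwise, so they apply to the first-order components alone. For MAP estimation, $u_i=\nabla f_i(\hat x_i)$. By Assumption~\ref{as:smooth}, the first-order part of $M_i$ is at least $\kappa^{-1}|\hat x_i-\mu^*|^2$, and is also at least $|u_i-w_i^*|^2$. These bounds replace \eqref{eq:two}. The proof of (b) therefore gives $V'_{k+1}\le rV'_k$, however $(\tau,\lambda)$ moves within the box. The first-order version of \eqref{eq:descent} also gives $|\hat x_i-\mu^*|^2\le\kappa V'/\epsilon$. So $\hat x_i\to\mu^*$ geometrically.

If $\nabla^2f_i(\hat x_i)$ is replaced by $\nabla^2f_i(\mu^*)$, the update of $(\tau,\lambda)$ becomes the MMSE update for the penalties \eqref{eq:quad} with $\mu=w=0$. By (b), this modified update contracts $V''$ by the factor $r$. On the box, the clipped update is Lipschitz in the two Hessians, and $V''$ is Lipschitz in $(\tau,\lambda)$. Hence, for some constant $C$,
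\[
V''_{k+1}\le rV''_k+C\sum_i\left\|\nabla^2f_i(\hat x_i^k)-\nabla^2f_i(\mu^*)\right\|_F.
\]
The last term tends to zero, so $V''_k\to0$. If the Hessians are locally H\"older continuous, that term decays geometrically, and so does $V''_k$.

\begin{thebibliography}{99}
\bibitem{FSRS} A. K. Fletcher, M. Sahraee-Ardakan, S. Rangan, and P. Schniter, ``Expectation consistent approximate inference: Generalizations and convergence,'' arXiv:1602.07795, 2016.
\bibitem{OW} M. Opper and O. Winther, ``Expectation consistent approximate inference,'' \emph{J. Mach. Learn. Res.}, vol. 6, pp. 2177--2204, 2005.
\bibitem{Minka} T. P. Minka, ``Expectation propagation for approximate Bayesian inference,'' in \emph{Proc. UAI}, 2001.
\bibitem{VAMP} S. Rangan, P. Schniter, and A. K. Fletcher, ``Vector approximate message passing,'' arXiv:1610.03082, 2016.
\bibitem{Takeuchi} K. Takeuchi, ``Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
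\bibitem{GAK} C. Gerbelot, A. Abbara, and F. Krzakala, ``Asymptotic errors for convex penalized linear regression beyond Gaussian matrices,'' arXiv:2002.04372, 2020.
\bibitem{NAG} M. Nilsson, A. {\AA}kerman, and P. Giselsson, ``Extending Douglas--Rachford splitting for convex optimization,'' arXiv:2511.19637, 2025.
\bibitem{Santamaria} M. Santamaria, ``Sharp convergence of extended Douglas--Rachford splitting with variable relaxation,'' arXiv:2611.29137, 2026.
\bibitem{LT} D. A. Lorenz and Q. Tran-Dinh, ``Non-stationary Douglas--Rachford and alternating direction method of multipliers: Adaptive stepsizes and convergence,'' arXiv:1801.03765, 2018.
\bibitem{HZ} T. Heskes and O. Zoeter, ``Expectation propagation for approximate inference in dynamic Bayesian networks,'' in \emph{Proc. UAI}, 2002.
\bibitem{SN} M. W. Seeger and H. Nickisch, ``Fast convergent algorithms for expectation propagation approximate Bayesian inference,'' arXiv:1012.3584, 2010.
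\bibitem{RFSK} S. Rangan, A. K. Fletcher, P. Schniter, and U. S. Kamilov, ``Inference for generalized linear models via alternating directions and Bethe free energy minimization,'' arXiv:1501.01797, 2015.
\bibitem{DB2} G. Dehaene and S. Barthelm\'e, ``Expectation propagation in the large-data limit,'' arXiv:1503.08060, 2015.
\bibitem{DB1} G. Dehaene and S. Barthelm\'e, ``Bounding errors of expectation-propagation,'' in \emph{Proc. NIPS}, 2015, arXiv:1601.02387.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol. 22, pp. 366--389, 1976.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, ``The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems,'' \emph{J. Funct. Anal.}, vol. 214, pp. 410--427, 2004.
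\bibitem{Fathi} M. Fathi, ``Stein kernels and moment maps,'' \emph{Ann. Probab.}, vol. 47, 2019, arXiv:1804.04699.
\bibitem{Letwin} B. Letwin, ``The KLS constant is $O(\log^{1/4}n)$,'' arXiv:2607.24164, 2026.
\bibitem{CB} E. Challis and D. Barber, ``Gaussian Kullback--Leibler approximate inference,'' \emph{J. Mach. Learn. Res.}, vol. 14, 2013.
\bibitem{Watanabe} Y. Watanabe, ``Gaussian belief propagation and periodic Jacobi matrices on trees: Spectral curve, antibound poles, and fixed points,'' arXiv:2611.29381, 2026.
\bibitem{ES} J. Eckstein and B. F. Svaiter, ``A family of projective splitting methods for the sum of two maximal monotone operators,'' \emph{Math. Program.}, vol. 111, pp. 173--199, 2008.
\bibitem{SW} A. Saumard and J. A. Wellner, ``Log-concavity and strong log-concavity: A review,'' \emph{Statist. Surv.}, vol. 8, pp. 45--114, 2014.
\bibitem{Klartag} B. Klartag, ``Logarithmically-concave moment measures I,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol. 2116. Springer, 2014.
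\end{thebibliography}
\end{document}
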